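\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\U}{\mathbb{U}}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\deltwo}{\Delta^0_2}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\title{On the Optimal Bound for Coding into Nearly $K$-Trivial Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herbert showed that every real is computable from a real that is $K$-trivial up to every $\deltwo$ order. We find the optimal bound in this theorem. Let $\beta(n)=\min_{m\geq n}K^{\emptyset'}(m)$, which grows more slowly than every $\deltwo$ order. We show that every real is computable from a real $A$ with $K(A\uh n)\leq K(n)+\beta(n)+O(1)$. Conversely, every $A$ that is not $K$-trivial has $K(A\uh n)\geq K(n)+K^{\emptyset'}(n)-O(1)$ infinitely often. We determine which degrees above $\mathbf{0}'$ contain reals obeying the new bound, and which contain $\deltwo$-bounded $K$-trivials. We then show that lowness for $K$ up to an order $g$ coincides with lowness for $K$ if and only if $g\leq K^{\emptyset'}+O(1)$. For every other order it holds of a perfect set of weakly low for $K$ reals, which answers a question of Herbert.
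\end{abstract}

\section{Introduction}

Prefix-free Kolmogorov complexity $K$ gives two ways of saying that a real carries very little information. A real $A$ is \emph{$K$-trivial} if $K(A\uh n)\leq^+K(n)$, and it is \emph{low for $K$} if $K(\sigma)\leq^+K^A(\sigma)$, where $\leq^+$ denotes inequality up to an additive constant. Nies \cite{nies} proved that the two properties are equivalent. The reals that have them are $\deltwo$ and do not compute $\emptyset'$; see \cite{dh} for this and other background. We ask how far the two inequalities must be relaxed before new reals satisfy them, and how much those reals can compute.

We begin with notation. Fix a prefix-free oracle machine $\U$ that is universal by adjunction, and write $V=\U^{\emptyset'}$ and $K'=K^{\emptyset'}$. A number $n$ is identified with the string $0^n$. If a computation halts within $s$ steps, then its input, output and use have length at most $s$. We fix a recursive pairing bijection with $\langle x,y\rangle\geq\max(x,y)$, and write $\#u$ for the code number of a string or finite list of strings $u$. The set of reals extending $\sigma$ is $[\sigma]$. For a string $\tau$ we put
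\[d(\tau)=K(\tau)-K(|\tau|).\]

We use the Kraft-Chaitin Theorem in the following form: if weights with a finite total are enumerated onto strings using an oracle $X$, then a string $\sigma$ that receives weight $w$ has $K^X(\sigma)\leq^+-\log w$. Let $\Omega^X$ be the measure of $\dom\U^X$, which is Martin-L\"of random relative to $X$, and let $\Omega=\Omega^\emptyset$. Let $\Omega_s$ be the measure of the first $s+1$ programs in a recursive one-to-one enumeration of $\dom\U^\emptyset$. Put $\delta_0=\Omega_0$ and $\delta_s=\Omega_s-\Omega_{s-1}$ for $s>0$. By Kraft-Chaitin there is a $c_0$ such that
\begin{equation}\label{delta}
\delta_n\leq 2^{c_0-K(n)}\quad\text{for all }n.
\end{equation}

\begin{definition}
For $g\colon\omega\to\omega$, let $\KT(g)$ be the set of reals $A$ with $d(A\uh n)\leq^+g(n)$, and let $\LK(g)$ be the set of reals $A$ with $K(\sigma)\leq^+K^A(\sigma)+g(|\sigma|)$. An \emph{order} is a nondecreasing unbounded function, of any complexity. The intersections of these sets over all $\deltwo$ orders are $\KT(\deltwo)$ and $\LK(\deltwo)$. A set of reals is \emph{cofinal} if every real is computable from one of its members.
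\end{definition}

Since $K^A(A\uh n)\leq^+K(n)$, we always have $\LK(g)\subseteq\KT(g)$.

Csima and Montalb\'an \cite{cm} found an order $g$ with $\KT(g)=\KT(0)$. Baartse and Barmpalias \cite{bb} found a $\Delta^0_3$ order with this property, and proved that $\KT(g)$ contains a perfect set whenever $g$ is a $\deltwo$ order. (See Barmpalias and Liu \cite{bl} for the role of these results in recent work on lower cones in the $K$-degrees.) Herbert showed that $\LK(\deltwo)$ contains a perfect set \cite{h13} and that $\KT(\deltwo)$ is cofinal \cite{h16}. His witnesses to cofinality all compute $\emptyset'''$. He also asked in \cite{h16} whether a member of $\LK(\deltwo)$ that is not $K$-trivial can be \emph{weakly low for $K$}, which means that $K(\sigma)\leq K^A(\sigma)+c$ for some $c$ and infinitely many $\sigma$.

These results do not identify the rate of growth at which new reals first appear. We show that this rate is
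\[\beta(n)=\min_{m\geq n}K'(m),\]
the inverse of a busy beaver function (see \cite{andreev}) relative to $\emptyset'$. The function $\beta$ is an order, it is recursive in $\emptyset''$, and each of its values is taken at some $n$ with $\beta(n)=K'(n)$. An order $g$ satisfies $g\leq^+K'$ if and only if $g\leq^+\beta$.

\begin{prop}\label{slow}
If $h$ is a $\deltwo$ order, then $2\beta\leq^+h$.
\end{prop}

\begin{proof}
Let $m(k)$ be the least $m$ with $h(m)>k$. Then $K'(m(k))\leq^+K(k)$ and $m(h(n))>n$. Hence $\beta(n)\leq^+K(h(n))\leq^+h(n)/2$.
\end{proof}

In Section 2 we strengthen Herbert's theorem by showing that $\KT(\beta)$ is cofinal, and we find the degrees above $\mathbf{0}'$ that meet $\KT(\beta)$ and $\KT(\deltwo)$. In Section 3 we show that $\beta$ is optimal: lowering it by any function that tends to infinity leaves only the $K$-trivials. Section 4 treats arbitrary orders. In Section 5 we determine the orders with $\LK(g)=\LK(0)$ and answer Herbert's question positively. It follows that $\LK(\beta)$ is countable although $\KT(\beta)$ is cofinal. Section 6 lists what remains open.

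\section{Cofinality}

\begin{thm}\label{upper}
There is a constant $c$ such that for every real $B$ there is a real $A$ with $B\leq_TA\leq_TB\oplus\emptyset''$ and
\[K(A\uh n)\leq K(n)+\beta(n)+c\quad\text{for all }n.\]
\end{thm}

\begin{proof}
Once a computation of $V$ has settled, any larger number can stand in for the oracle. This is the easy half of the limit complexity formulas in \cite{bmsv}. We will make $A$ a sparse set, with each element placed beyond the settling time of a program that also lists the programs for the earlier elements. The list will be stored in the \emph{length} of the program, so that it costs only a constant.

Let $V_s(p)$ be the result of running $\U$ on $p$ for $s$ steps with oracle $\emptyset'_s$, the stage $s$ enumeration of $\emptyset'$. Each $V_s$ is prefix-free. If $V_s(p)$ converges with running time $m$ and use $u$, let $t_s(p)$ be the least $t\geq m$ with $\emptyset'_t\uh u=\emptyset'_s\uh u$. If $t_s(p)=n$, then the same computation applies at all stages from $n$ to $s$. Thus $\{s:t_s(p)=n\}$ is either empty or an interval beginning at $n$. For $p\in\dom V$ let $t(p)=\lim_st_s(p)$. For all $s\geq t(p)$ we have $V_s(p)=V(p)$ and $t_s(p)=t(p)$. If $V(p)$ is a number, then $V(p)\leq t(p)$.

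\begin{definition}
A \emph{chain} is a sequence $(p_j,v_j)_{j\in\omega}$ such that for each $j$ there is a number $y_j$ with
\[V(p_j)=v_j=\langle\#(p_0,\dots,p_{j-1}),y_j\rangle.\]
It is a \emph{$g$-chain} if $|p_j|\leq^+g(v_j)$.
\end{definition}

The numbers $v_j$ in a chain are distinct, so both $v_j$ and $|p_j|$ tend to infinity.

\begin{lemma}\label{sparse}
There is a constant $c_1$ such that for every chain $C=(p_j,v_j)$ there is a set $A=\{a_0<a_1<\cdots\}$ with $C\leq_TA\leq_TC\oplus\emptyset'$, with $a_j\geq v_j$, and with
\[d(A\uh n)\leq|p_j|+c_1\quad\text{whenever }a_j<n\leq a_{j+1}.\]
In particular, if $g$ is an order and $C$ is a $g$-chain, then $A\in\KT(g)$.
\end{lemma}

\begin{proof}
Put $a_{-1}=0$ and $a_j=\langle\#p_j,\ t(p_j)+a_{j-1}+1\rangle$ for $j\geq0$. Then $A\leq_TC\oplus\emptyset'$. From $A$ we obtain $p_j$, and also $v_j=V_{a_j}(p_j)$.

Consider the machine that acts as follows on an input $qp$ with $\U^\emptyset(q)=n$ and $p\in\dom V_n$. It reads a list $p_0,\dots,p_{j-1}$ from $V_n(p)$ and sets $p_j=p$. It computes $a_0,\dots,a_j$ by the formula above, with $t_n$ in place of $t$, and prints the string of length $n$ that has ones exactly at these positions. The machine is prefix-free and does not depend on $C$. If $a_j<n\leq a_{j+1}$, then $n>t(p_i)$ for all $i\leq j$. So the machine prints $A\uh n$ on input $qp_j$, where $q$ is a shortest description of $n$.
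\end{proof}

\begin{lemma}\label{pad}
There is a constant $c_2$ such that for all $x\in\omega$ and $i<2$ there is a $y\equiv i\pmod2$ with $K'(\langle x,y\rangle)\leq\beta(\langle x,y\rangle)+c_2$.
\end{lemma}

\begin{proof}
Choose $k$ of the form $\langle\langle x,i\rangle,z\rangle$ with $k\geq K'(0)$. Let $n$ be the largest number with $K'(n)\leq k$, and put $y=2n+2+i$. Since $\langle x,y\rangle>n$, we have $\beta(\langle x,y\rangle)>k$.

Let $p$ be a shortest $V$-program for $n$. The string $1^{k-|p|}0p$ has length $k+1$, and from it a fixed prefix-free machine with oracle $\emptyset'$ recovers $k$ and $n$, and hence $\langle x,y\rangle$. So $K'(\langle x,y\rangle)\leq^+k$.
\end{proof}

Now let $B$ be given, and let $g\geq\beta$ be any order. Having chosen $p_0,\dots,p_{j-1}$, search for $p_j$ and $y_j\equiv B(j)\pmod2$ such that
\[V(p_j)=v_j=\langle\#(p_0,\dots,p_{j-1}),y_j\rangle\quad\text{and}\quad|p_j|\leq g(v_j)+c_2.\]
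The search succeeds by Lemma~\ref{pad}. The resulting chain computes $B$ and is recursive in $B\oplus\emptyset'\oplus g$. Let $A$ be given by Lemma~\ref{sparse}. Since $A\uh n=0^n$ for $n\leq a_0$, we obtain
\begin{equation}\label{general}
B\leq_TA\leq_TB\oplus\emptyset'\oplus g\quad\text{and}\quad d(A\uh n)\leq g(n)+c_1+c_2\text{ for all }n.
\end{equation}
Taking $g=\beta$ proves Theorem~\ref{upper}.
\end{proof}

By Proposition~\ref{slow}, this implies that $\KT(\deltwo)$ is cofinal. The construction also reaches every degree above $\mathbf{0}'$ in which such reals can lie.

\begin{thm}\label{degrees}
Let $\mathbf{a}\geq\mathbf{0}'$ be a Turing degree.
\begin{enumerate}
\item $\mathbf{a}$ contains a member of $\KT(\beta)$ if and only if $\mathbf{a}\geq\mathbf{0}''$.
\item $\mathbf{a}$ contains a member of $\KT(\deltwo)$ if and only if $\mathbf{a}'\geq\mathbf{0}'''$.
\end{enumerate}
\end{thm}

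\begin{proof}
We use Martin's theorem \cite{martin} relative to $\emptyset'$: for $\mathbf{a}\geq\mathbf{0}'$, we have $\mathbf{a}'\geq\mathbf{0}'''$ if and only if $\mathbf{a}$ computes a function dominating every $\deltwo$ function.

Let $A\in\mathbf{a}$. Since $A$ computes $\emptyset'$, it is not $K$-trivial, and the function $f(k)=\min\{n:d(A\uh n)>k\}$ is total and recursive in $A$.

Suppose that $d(A\uh n)\leq\beta(n)+c$ for all $n$. Then $\beta(f(k+c))>k$, so $f(k+c)$ exceeds every $n$ with $K'(n)\leq k$. If the $i$th computation with oracle $\emptyset'$ halts, then its running time $n$ has $K'(n)\leq^+i$. Hence $A$ computes $\emptyset''$.

Suppose that $A\in\KT(\deltwo)$, and let $F$ be an increasing $\deltwo$ function. Then $h(n)=\min\{j:F(2j+1)\geq n\}$ is a $\deltwo$ order, and for $n\leq F(k)$ we have $d(A\uh n)\leq^+h(n)\leq k/2$. So $f$ dominates $F$, and $\mathbf{a}'\geq\mathbf{0}'''$.

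For the converses, fix $B\in\mathbf{a}$. If $\mathbf{a}\geq\mathbf{0}''$, apply Theorem~\ref{upper}. If $\mathbf{a}'\geq\mathbf{0}'''$, take an increasing $F\leq_TB$ that dominates every $\deltwo$ function. Let $g(n)$ be the least $k$ such that some $V$-program of length at most $k$ prints a number $\geq n$ within $F(k)$ steps. Then $g\geq\beta$ is an order recursive in $B$, so \eqref{general} gives a member of $\KT(g)$ in $\mathbf{a}$.

It remains to compare $g$ with a $\deltwo$ order $h$. Let $m(k)$ be as in Proposition~\ref{slow}. For large $k$, some $V$-program of length at most $k$ prints $m(k)$. The least running time of such a program is a $\deltwo$ function of $k$, so it is eventually below $F(k)$. Taking $k=h(n)$ gives $g(n)\leq h(n)$ for large $n$. Thus $\KT(g)\subseteq\KT(\deltwo)$.
\end{proof}

\section{The Lower Bound}

The next theorem matches Theorem~\ref{upper} up to an additive constant. It holds with $K'$ in place of the smaller function $\beta$.

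\begin{thm}\label{lower}
There is a constant $c$ such that every real $A$ that is not $K$-trivial satisfies
\[K(A\uh n)\geq K(n)+K'(n)-c\quad\text{for infinitely many }n.\]
\end{thm}

\begin{proof}
As in \cite{cm,bb}, we study the closed sets
\[P_k=\{X\in2^\omega:\forall n\ d(X\uh n)\leq k\}\qquad(k\in\omega).\]
We show that for infinitely many $k$ the real $A$ leaves $P_k$ at a node that $\emptyset'$ can describe with $k+O(1)$ bits. We then convert these into equally short descriptions of lengths $n$ with $d(A\uh n)>k$.

Both steps use the following lemma. It is a weighted relative of the formula $K'(\sigma)=\limsup_n[K(\sigma,n)-K(n)]+O(1)$ of Downey, Liu, Ng and Turetsky \cite{dlnt}. We prove it from the randomness of $\Omega$, in the spirit of \cite{ks}.

\begin{lemma}\label{limit}
Let $(W_i)$ be uniformly r.e.\ subsets of $\omega$ and let $(k_i)$ be a recursive sequence of numbers with $\sum_i2^{-k_i}\sum_{n\in W_i}\delta_n<\infty$. There is a set $I$, r.e.\ in $\emptyset'$, that contains every $i$ with $W_i$ cofinite and satisfies $\sum_{i\in I}2^{-k_i}<\infty$.
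\end{lemma}

\begin{proof}
Let $G_i$ be the union of the real intervals $(\Omega_a,\,2\Omega_b-\Omega_a)$ over all $a<b$ with $\{a+1,\dots,b\}\subseteq W_i$. These sets are uniformly effectively open. Consider a maximal run of consecutive positive members of $W_i$, finite or infinite. If it begins at $a+1$ and the sum of $\delta_n$ over it is $w$, then all the intervals it contributes lie in $(\Omega_a,\Omega_a+2w)$. So $G_i$ has measure at most $2\sum_{n\in W_i}\delta_n$.

The function $\sum_i2^{-k_i}1_{G_i}$ is therefore lower semicomputable and integrable, and so it is finite at the Martin-L\"of random point $\Omega$. Put $I=\{i:\Omega\in G_i\}$, which is r.e.\ in $\emptyset'$. If $W_i$ contains every $n>a$, then $\Omega_a<\Omega<2\Omega_b-\Omega_a$ for large $b$, so $i\in I$.
\end{proof}

Define the uniformly r.e.\ sets
\[L_{k,n}=\{\tau\in2^n:2^{-k}\delta_n\leq2^{c_0-K(\tau)}\}.\]
By \eqref{delta}, $L_{k,n}$ contains every $\tau$ of length $n$ with $d(\tau)\leq k$. Summing a geometric series in $k$ for each $\tau$ gives
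\begin{equation}\label{mass}
\sum_{k,n}2^{-k}\delta_n|L_{k,n}|\leq\sum_\tau2^{c_0+1-K(\tau)}<\infty.
\end{equation}

\begin{lemma}\label{exits}
There is a set $E$ of pairs $(\rho,k)$, r.e.\ in $\emptyset'$, such that:
\begin{enumerate}
\item $\sum_{(\rho,k)\in E}2^{-k}<\infty$;
\item $[\rho]\cap P_k=\emptyset$ for all $(\rho,k)\in E$;
\item if $A$ is not $K$-trivial, then there are $(\rho,k)\in E$ with $\rho\prec A$ and with both $|\rho|$ and $k$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_{\sigma,k}$ be the set of $n$ such that both $\sigma0$ and $\sigma1$ have extensions in $L_{k,n}$. A finite binary tree has fewer branching nodes than leaves, so for fixed $k$ and $n$ at most $|L_{k,n}|$ strings $\sigma$ have $n\in W_{\sigma,k}$. By \eqref{mass} and Lemma~\ref{limit}, there is a set $I$, r.e.\ in $\emptyset'$, with $\sum_{(\sigma,k)\in I}2^{-k}<\infty$, that contains $(\sigma,k)$ whenever both $[\sigma0]$ and $[\sigma1]$ meet $P_k$. Put
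\[E=\{(\sigma i,k):i<2,\ (\sigma,k+1)\in I,\ [\sigma i]\cap P_k=\emptyset\}.\]
By compactness $E$ is r.e.\ in $\emptyset'$, and it satisfies 1 and 2.

For 3, let $\kappa(\rho)$ be the least $k$ such that $[\rho]$ meets $P_k$. This exists because $\rho0^\omega$ is $K$-trivial, and $\kappa(\sigma)=\min(\kappa(\sigma0),\kappa(\sigma1))$. If $A$ is not $K$-trivial, then $\kappa(A\uh n)$ tends to infinity, because each $P_k$ is closed. Take any of the infinitely many $\sigma i\prec A$ with $\kappa(\sigma i)>\kappa(\sigma)$, and put $k=\kappa(\sigma i)-1$. The other successor of $\sigma$ has $\kappa$-value $\kappa(\sigma)\leq k$. So both successors extend to members of $P_{k+1}$, and $(\sigma i,k)\in E$.
\end{proof}

Fix an $\emptyset'$-recursive enumeration of $E$ without repetitions. For each $k$, let $\rho_{k,0},\rho_{k,1},\dots$ be the finitely many strings paired with $k$, in order of appearance, and put
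\[Q_{k,j}=[\rho_{k,j}]\setminus\bigcup_{i<j}[\rho_{k,i}].\]
Say that a finite $F\subseteq\omega$ \emph{covers} $(k,j)$ if every $X\in Q_{k,j}$ has $d(X\uh n)>k$ for some $n\in F$. Given $Q_{k,j}$, this property is decidable in $\emptyset'$. We need covers that are small on average.

Let $Q^n_{k,j}$ be the clopen set obtained in the same way when the enumeration is run for $n$ steps with oracle $\emptyset'_n$. It is empty if the $j$th string has not appeared. For fixed $k$ and $n$ these sets are pairwise disjoint. If $Q_{k,j}$ is defined, then $Q^n_{k,j}=Q_{k,j}$ for large $n$. Put
\[u_{k,j}(n)=|\{\tau\in L_{k,n}:[\tau]\subseteq Q^n_{k,j}\}|,\]
and for $r\geq1$ let $W_{k,j,r}=\{n:u_{k,j}(n)\geq r\}$. These sets are uniformly r.e. For fixed $k$ and $n$, the number of pairs $(j,r)$ with $n\in W_{k,j,r}$ is $\sum_ju_{k,j}(n)\leq|L_{k,n}|$. So \eqref{mass} and Lemma~\ref{limit} give sets $J_{k,j}$, uniformly r.e.\ in $\emptyset'$, such that $J_{k,j}$ contains every $r$ with $W_{k,j,r}$ cofinite and
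\[\sum_{k,j}2^{-k}|J_{k,j}|<\infty.\]
In particular, $\liminf_nu_{k,j}(n)\leq|J_{k,j}|<\infty$.

We claim that if $Q_{k,j}$ is defined, then $(k,j)$ has a cover of size at most $1+|J_{k,j}|$. Choose $N$ with $u_{k,j}(N)\leq|J_{k,j}|$, so large that the following hold: $Q^N_{k,j}=Q_{k,j}$; this set is a union of cylinders of length $N$; and every $X\in Q_{k,j}$ has $d(X\uh n)>k$ for some $n\leq N$. The last condition can be met by compactness. For each $\tau\in L_{k,N}$ with $[\tau]\subseteq Q_{k,j}$, pick $n_\tau\leq N$ with $d(\tau\uh n_\tau)>k$. Let $F$ consist of $N$ and the numbers $n_\tau$. If $X\in Q_{k,j}$, then either $d(X\uh N)>k$ or $X\uh N$ is one of these strings $\tau$. So $F$ is a cover of the required size.

The condition $|F|\leq1+|J_{k,j}|$ is r.e.\ in $\emptyset'$. Hence, whenever $Q_{k,j}$ becomes defined, $\emptyset'$ can search for such a cover $F_{k,j}$ and give weight $2^{-k}$ to each of its members. The total weight is at most
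\[\sum_{(\rho,k)\in E}2^{-k}+\sum_{k,j}2^{-k}|J_{k,j}|<\infty.\]
So there is a $c$ with $K'(n)\leq k+c$ for all $k$, $j$ and $n\in F_{k,j}$.

Finally, let $A$ be a real that is not $K$-trivial. By Lemma~\ref{exits}, for arbitrarily large $k$ it lies in some $Q_{k,j}$. Then some $n\in F_{k,j}$ has $d(A\uh n)>k\geq K'(n)-c$. As $k$ is unbounded, infinitely many $n$ arise in this way. This proves Theorem~\ref{lower}.
\end{proof}

\begin{cor}\label{gap}
A real $A$ is $K$-trivial if and only if
\[K(n)+K'(n)-K(A\uh n)\to\infty.\]
Hence $\KT(g)=\KT(0)$ for every function $g$ with $K'(n)-g(n)\to\infty$, and in particular whenever $\beta(n)-g(n)\to\infty$.
\end{cor}

\section{Other Orders}

If we ask that $d(A\uh n)$ fall below an order by an amount tending to infinity, then there are only two possible outcomes.

\begin{thm}\label{dichotomy}
Let $g$ be an order, and let $\mathcal{C}$ be the set of reals $A$ such that $g(n)-d(A\uh n)\to\infty$. If $g\leq^+K'$, then $\mathcal{C}=\KT(0)$. Otherwise $\mathcal{C}$, and hence $\KT(g)$, is cofinal.
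\end{thm}

\begin{proof}
The first case follows from Theorem~\ref{lower}. In the second case $g-K'$ is unbounded above. For fixed $x$ and $i<2$ we have $K'(\langle x,2n+i\rangle)\leq^+K'(n)$. So for every $j$ there is an $n$ with
\[K'(\langle x,2n+i\rangle)\leq g(n)-j\leq g(\langle x,2n+i\rangle)-j.\]
Given $B$, we can therefore choose a chain with $y_j\equiv B(j)\pmod2$ and $|p_j|\leq g(v_j)-j$. Lemma~\ref{sparse} gives a member of $\mathcal{C}$ that computes $B$.
\end{proof}

Thus $\KT(g)$ is cofinal if $\limsup(g-K')=+\infty$, and it equals $\KT(0)$ if $\limsup(g-K')=-\infty$. The next criterion is less explicit, but it also applies when the $\limsup$ is finite. It says that the method of Section 2 works whenever any method does.

\begin{thm}\label{chains}
Let $g$ be an order. Then $\KT(g)\neq\KT(0)$ if and only if there is a $g$-chain, and $\KT(g)$ is cofinal if and only if every real is computable from a $g$-chain.
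\end{thm}

\begin{proof}
We first show that every $A\in\KT(g)\setminus\KT(0)$ is computable from a $g$-chain. Use the enumeration of the set $E$ from Lemma~\ref{exits}. For $(\rho,k)\in E$, the oracle $\emptyset'$ finds a number $N(\rho,k)$ such that every $X\succ\rho$ has $d(X\uh n)>k$ for some $n\leq N(\rho,k)$. By Kraft-Chaitin, it also assigns to these pairs distinct codes $q(\rho,k)$ of length $k+O(1)$ that form a prefix-free set.

Define the \emph{trace} of a string or real $X$ as follows. Let $(\rho_0,k_0)$ be the first pair in $E$ with $\rho_0\preceq X$. Let $(\rho_{j+1},k_{j+1})$ be the first pair with $\rho_{j+1}\preceq X$ and $|\rho_{j+1}|>|\rho_j|$. The trace of $A$ is infinite, and its first $j+1$ terms are also those of the trace of $\rho_j$.

We define a machine with oracle $\emptyset'$. By the Recursion Theorem it may use the prefix $\pi$ by which $V$ simulates it. On input $q(\rho,k)$, it computes the trace of $\rho$ until it finds a term $(\rho_j,k_j)=(\rho,k)$. It then prints
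\[\bigl\langle\#\bigl(\pi q(\rho_0,k_0),\dots,\pi q(\rho_{j-1},k_{j-1})\bigr),\ \langle\#\rho,N(\rho,k)\rangle\bigr\rangle.\]
Along the trace of $A$, the programs $p_j=\pi q(\rho_j,k_j)$ and their outputs $v_j$ form a chain that computes $A$. For some $n\leq N(\rho_j,k_j)\leq v_j$ we have $|p_j|\leq^+k_j<d(A\uh n)\leq^+g(v_j)$. So it is a $g$-chain.

This proves both forward implications, since a real computing $B\oplus\emptyset'$ is not $K$-trivial. The converse for cofinality is Lemma~\ref{sparse}. Finally, let $C$ be a $g$-chain. If $C$ is not $\deltwo$, then the real from Lemma~\ref{sparse} is not $K$-trivial. If $C$ is $\deltwo$, let $j(m)$ be the least $j$ with $|p_j|\geq m$. Then $K'(v_{j(m)})\leq^+K(m)$, while $m\leq^+g(v_{j(m)})$. So $g\not\leq^+K'$, and $\KT(g)$ is cofinal by Theorem~\ref{dichotomy}.
\end{proof}

The $\limsup$ alone cannot decide the finite case. It is $0$ for $\beta$, and it is also $0$ for the following order.

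\begin{prop}
There is an order $g$ such that $\limsup(g-K')=0$ and $\KT(g)=\KT(0)$.
\end{prop}

\begin{proof}
Let $Y_{l,c}$ be the set of $p$ such that $|p|\leq l+c$ and $V(p)$ is a number with $\beta(V(p))\geq l$. Its members have lengths between $l$ and $l+c$. We claim that $|Y_{l,c}|$ is bounded in terms of $c$ alone.

For each $m$ and $u$, let $\emptyset'$ enumerate the $V$-programs of length $m$ that print numbers. After every $2^u$ of them, give weight $2^{u-m}(u+1)^{-2}$ to the largest of their outputs so far. The total weight is finite. If $Y_{l,c}$ has at least $2^u$ members of length $m$, then this weight is given to some $n$ with $\beta(n)\geq l$. Hence
\[l\leq K'(n)\leq^+l+c-u+2\log(u+1),\]
which bounds $u$ in terms of $c$ and proves the claim.

Call $l<l'$ \emph{$c$-linked} if, for some $p\in Y_{l',c}$, the list coded by the first coordinate of $V(p)$ ends with a member of $Y_{l,c}$. For fixed $c$, each $l'$ is $c$-linked to boundedly many $l<l'$. By Ramsey's theorem, every infinite set has an infinite subset with no $c$-linked pair. Diagonalizing over $c$, take an infinite subset $S$ of the range of $\beta$ such that, for each $c$, no two sufficiently large members of $S$ are $c$-linked. Let $g(n)$ be the largest member of $S\cup\{0\}$ that is at most $\beta(n)$. Then $g\leq K'$, with equality infinitely often.

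Suppose there is a chain with $|p_j|\leq g(v_j)+c$ for all $j$, and put $l_j=g(v_j)$. Then $p_j\in Y_{l_j,c}$ and $l_j\to\infty$. Whenever $l_j<l_{j+1}$, these two numbers are $c$-linked, and for large $j$ this contradicts the choice of $S$. So there is no $g$-chain, and Theorem~\ref{chains} applies.
\end{proof}

\section{Compressive Power}

For lowness for $K$, comparison with $K'$ decides every order. The threshold is again $\beta$, but now $\beta$ itself lies on the trivial side.

\begin{thm}\label{lk}
Let $g$ be an order. If $g\leq^+K'$, then $\LK(g)=\LK(0)$. Otherwise $\LK(g)$ contains a perfect set of reals that are weakly low for $K$.
\end{thm}

\begin{proof}
Both cases use the link between $K'$ and the initial segments of $\Omega$. Write $e(\eta)=K(\eta)-|\eta|$, and recall the settling time $t(p)$ from Section 2.

\begin{lemma}\label{excess}
We have $K'(n)\leq^+e(\Omega\uh n)$ for all $n$, and $e(\Omega\uh t(p))\leq^+|p|$ for all $p\in\dom V$.
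\end{lemma}

\begin{proof}
The Ample Excess Lemma of Miller and Yu \cite{my} says that $\sum_n2^{-e(X\uh n)}$ is finite for every Martin-L\"of random $X$. Since $e(\Omega\uh n)$ is recursive in $\emptyset'$, the first inequality follows by Kraft-Chaitin.

For the second, give $\eta$ weight $2^{-n-|p|}$ once for each triple $(p,n,\eta)$ such that, for some $s$, $t_s(p)=n$ and $\eta=\Omega_s\uh n$. For fixed $p$ and $n$, the stages with $t_s(p)=n$, if there are any, form an interval beginning at $n$. So they yield at most $2+2^n\sum_{s:t_s(p)=n}\delta_s$ strings $\eta$. The total weight is thus at most
\[\sum_n2^{1-n}\sum_{p\in\dom V_n}2^{-|p|}+\sum_s\delta_s\sum_{p\in\dom V_s}2^{-|p|}\leq5.\]
For $p\in\dom V$ the triple $(p,t(p),\Omega\uh t(p))$ occurs, and the inequality follows.
\end{proof}

\begin{lemma}\label{bet}
If $A\in\KT(\beta)$ is not $K$-trivial, then $\Omega$ is not Martin-L\"of random relative to $A$.
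\end{lemma}

\begin{proof}
Let $c$ be the constant of Theorem~\ref{lower}, and put
\[H=\Bigl\{t(p):p\in\dom V,\ |p|\leq c+\max_{m\leq t(p)}d(A\uh m)\Bigr\}.\]
Taking shortest programs for the lengths given by that theorem shows that $H$ is infinite. For $n\in H$, Lemma~\ref{excess} gives $e(\Omega\uh n)\leq^+\beta(n)$. If moreover $(\Omega\uh n)0^l\prec\Omega$, then
\[\beta(n)\leq K'(n+l)\leq^+e(\Omega\uh(n+l))\leq^+\beta(n)+K(l)-l.\]
So we can fix $l\geq1$ such that $(\Omega\uh n)0^l\not\prec\Omega$ for all $n\in H$.

Given $A$ and $\Omega\uh n$, we can decide whether $n\in H$. Indeed, $\Omega\uh n$ tells us which programs of length at most $n$ halt on $\U^\emptyset$. For large $n$ this determines $\emptyset'\uh n$, and also $K(m)$ and $K(A\uh m)$ for all $m\leq n$, since all of these depend only on programs of length $O(\log n)$. From $\emptyset'\uh n$ we find the $p$ with $t(p)=n$. They are those with $t_n(p)=n$ for which $\emptyset'_n$ is correct on the use. The finitely many small $n$ are handled by a table.

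Now bet on the bits of a real as follows. Run this decision procedure on the bits seen so far. If it answers no, read one bit without betting. If it answers yes, divide the capital equally among the $2^l-1$ continuations of length $l$ other than $0^l$, and read $l$ bits. Then repeat. Along $\Omega$ this strategy is always defined, never loses, and infinitely often multiplies its capital by $2^l/(2^l-1)$. Giving it the value $0$ where it is undefined yields a supermartingale that is lower semicomputable in $A$ and succeeds on $\Omega$.
\end{proof}

Suppose that $g\leq^+K'$ and $A\in\LK(g)$. Then $A\in\LK(\beta)\subseteq\KT(\beta)$. By Lemma~\ref{excess},
\[n+\beta(n)\leq^+K(\Omega\uh n)\leq^+K^A(\Omega\uh n)+\beta(n),\]
so $\Omega$ is random relative to $A$. By Lemma~\ref{bet}, $A$ is $K$-trivial, and so it is low for $K$ by Nies's theorem. This settles the first case.

For the second case we build a tree of reals that are low for $K$, each branching off from its parent at a carefully chosen length. As in Herbert's constructions \cite{h13,h16}, we favor oracles on which much mass has converged. We do this by an effective form of Ekeland's variational principle \cite{ekeland}.

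Let $D(\tau)$ be the finite set of pairs $(p,\sigma)$ such that $\U^\tau(p)=\sigma$ within $|\tau|$ steps, and let $D(X)=\bigcup_nD(X\uh n)$. The \emph{mass} of a set of pairs is the sum of $2^{-|p|}$ over its members $(p,\sigma)$. Let $\Phi(\tau)$ be the mass of $D(\tau)$ plus $1-2^{-|\tau|}$. Then $\Phi(X\uh n)$ increases strictly to $\Phi(X):=\Omega^X+1$.

\begin{lemma}\label{climb}
Uniformly in a string $\rho$ and a rational $\eps>0$, there is a recursive sequence of strings $(z_s)_{s\geq|\rho|}$, beginning with $\rho$ and converging to a real $Z=Z(\rho,\eps)\succ\rho$, such that:
\begin{enumerate}
\item $\Phi(z_s)$ increases to $\Phi(Z)$;
\item $\bigcup_sD(z_s)\setminus D(\rho)$ has mass at most $(1+1/\eps)(\Phi(Z)-\Phi(\rho))$, and $Z$ is low for $K$;
\item if $b\geq|\rho|$ and $X\succ Z\uh b$, then
\[\Phi(X)-\Phi(Z\uh b)\leq(1+\eps)(\Phi(Z)-\Phi(Z\uh b)).\]
\end{enumerate}
\end{lemma}

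\begin{proof}
Write $\sigma\wedge\tau$ for the longest common prefix of $\sigma$ and $\tau$. Let $z_{s+1}$ be the leftmost $\tau\succ\rho$ of length $s+1$ that maximizes
\[\Phi(\tau)-\eps\bigl(\Phi(z_s)-\Phi(z_s\wedge\tau)\bigr).\]
Put $\ell_s=\Phi(z_s)-\Phi(z_s\wedge z_{s+1})$. Comparison with $\tau=z_s0$ gives
\begin{equation}\label{loss}
\eps\ell_s<\Phi(z_{s+1})-\Phi(z_s),
\end{equation}
so $\Phi(z_s)$ increases and $\sum_s\ell_s<\infty$. If $z_{s+1}$ differs from $z_s$ at a position $x<s$, then $\ell_s\geq2^{-x-1}$. So each bit changes finitely often, and the limit $Z$ exists.

Each $Z\uh n$ is a prefix of almost every $z_s$, so $\Phi(Z)\leq\lim_s\Phi(z_s)$. Conversely, take a pair in $D(z_s)\setminus D(Z)$, and let $\tau$ be the shortest prefix of $z_s$ with this pair in $D(\tau)$. There is a first $u\geq s$ with $\tau\not\preceq z_{u+1}$, and the pair contributes its mass to $\ell_u$. Hence $\Phi(z_s)\leq\Phi(Z)+\sum_{u\geq s}\ell_u$, which proves 1.

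The mass of $D(z_{s+1})\setminus D(z_s)$ is at most $\Phi(z_{s+1})-\Phi(z_s)+\ell_s$. Summing and using \eqref{loss} gives the bound in 2. Thus $D(Z)$ is contained in an r.e.\ set of finite mass, so $Z$ is low for $K$.

For 3, take $s$ so large that $z_s\succeq Z\uh b$. Comparison with $\tau=X\uh(s+1)$ gives
\[\Phi(X\uh(s+1))-\eps\bigl(\Phi(z_s)-\Phi(Z\uh b)\bigr)\leq\Phi(z_{s+1}).\]
Now let $s\to\infty$.
\end{proof}

Barmpalias and Lewis-Pye \cite{blp} proved the following. If $(\alpha_s)$ and $(\gamma_s)$ are increasing recursive sequences of rationals with Martin-L\"of random limits $\alpha$ and $\gamma$, then $(\alpha-\alpha_s)/(\gamma-\gamma_s)$ has a finite limit, which depends only on $\alpha$ and $\gamma$. We apply this relative to $Z=Z(\rho,\eps)$. The real $\Phi(Z)=\Omega^Z+1$ is random relative to $Z$, and so is $\Omega$, because $Z$ is low for $K$. We may therefore define
\[r(Z)=\lim_b\frac{\Phi(Z)-\Phi(Z\uh b)}{\Omega-\Omega_b}=\lim_s\frac{\Phi(Z)-\Phi(z_s)}{\Omega-\Omega_s}.\]
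Weak lowness for $K$ will come from keeping these rates bounded throughout the tree. Let $Z^{[b]}$ denote the string $Z\uh b$ followed by the bit $1-Z(b)$.

\begin{lemma}\label{step}
Let $Z=Z(\rho,\eps)$, and let $R>(1+\eps)r(Z)$ and $\eps^*>0$ be rational. There is a $c$ such that for every sufficiently large $N$ there is a $b\geq N$ for which, with $Y=Z(Z^{[b]},\eps^*)$, the following hold:
\begin{enumerate}
\item $\Phi(X)-\Phi(Z\uh b)\leq R(\Omega-\Omega_b)$ for all $X\succ Z\uh b$;
\item $r(Y)\leq R$;
\item every $(p,\sigma)\in D(Y)\setminus D(Z\uh b)$ satisfies $K(\sigma)\leq|p|+K'(N)+c$, and satisfies $K(\sigma)\leq|p|$ if $|\sigma|<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\rho$, $\eps$, $R$ and $\eps^*$, but not on $N$. Fix a rational $\theta\in(0,1)$ with $(1+\eps)r(Z)<\theta R$. By Lemma~\ref{climb}, for all large $b$,
\begin{equation}\label{tail}
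\Phi(X)-\Phi(Z\uh b)\leq\theta R(\Omega-\Omega_b)\quad\text{for all }X\succ Z\uh b.
\end{equation}
This gives 1. To obtain 2 we use the interval test of Ku\v{c}era and Slaman \cite{ks}, iterated as in Ku\v{c}era \cite{kucera}.

For each string $\eta$, do the following with oracle $Z$. Search for the least $b=b(\eta)\geq|\eta|$ with $\Omega_b\geq0.\eta$. If it is found, let $(z^\eta_s)_{s>b}$ be the sequence of Lemma~\ref{climb} that converges to $Y_\eta=Z(Z^{[b]},\eps^*)$. For $s=b+1,b+2,\dots$, enumerate an open interval $I_s$ of length $(\Phi(z^\eta_{s+1})-\Phi(z^\eta_s))/R$. Its left endpoint is the larger of $\Omega_s$ and the right endpoint of the previous interval, if there is one. Stop before the total length exceeds $\theta2^{-|\eta|}$.

Let $S_\eta$ be a prefix-free set of extensions of $\eta$, uniformly r.e.\ in $Z$, that generates the set of reals in $[\eta]$ whose values lie in the enumerated intervals. Then $\sum_{\tau\in S_\eta}2^{-|\tau|}\leq\theta2^{-|\eta|}$.

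Suppose that $\eta\prec\Omega$ is long. Then $b$ exists and $\Omega-\Omega_b\leq2^{-|\eta|}$, so by \eqref{tail} the enumeration is never stopped. Call such an $\eta$ \emph{good} if $\Omega$ has no prefix in $S_\eta$. In that case $\Omega$ lies in no $I_s$. The endpoints are rational and $\Omega_s<\Omega$, so by induction every $I_s$ lies to the left of $\Omega$. The intervals $I_u$ with $u\geq s$ are then disjoint subsets of $[\Omega_s,\Omega]$, and so $\Phi(Y_\eta)-\Phi(z^\eta_s)\leq R(\Omega-\Omega_s)$. Thus $r(Y_\eta)\leq R$ whenever $\eta$ is good.

Next we find a good $\eta$ with $e(\eta)$ small. Put $S^0_\eta=\{\eta\}$ and $S^{k+1}_\eta=\bigcup_{\tau\in S^k_\eta}S_\tau$, so that $\sum_{\tau\in S^k_\eta}2^{-|\tau|}\leq\theta^k2^{-|\eta|}$. For all $\eta$ and $k$, give each $\tau\in S^k_\eta$ weight $2^{-e(\eta)-|\tau|}\theta^{-k/2}$. These weights can be enumerated from below using $Z$, and their total is at most $\sum_\eta2^{-K(\eta)}\sum_k\theta^{k/2}<\infty$. Since $Z$ is low for $K$,
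\begin{equation}\label{drop}
e(\tau)\leq^+e(\eta)-\tfrac k2\log(1/\theta)\quad\text{for }\tau\in S^k_\eta.
\end{equation}

Given a large $N$, let $q$ be a shortest $V$-program for $3N$, and put $\eta_0=\Omega\uh t(q)$. Then $|\eta_0|\geq3N$, and $e(\eta_0)\leq^+K'(N)$ by Lemma~\ref{excess}. As long as $\eta_k$ is not good, let $\eta_{k+1}$ be the prefix of $\Omega$ in $S_{\eta_k}$. Since $e$ is bounded below on prefixes of $\Omega$, \eqref{drop} shows that this process ends. It ends at a good $\eta$ with $|\eta|\geq3N$ and $e(\eta)\leq^+K'(N)$. Take $b=b(\eta)$, so that $Y=Y_\eta$ satisfies 2.

For 3, put $M=(1+1/\eps^*)R$. For every string $\zeta$ with $b(\zeta)$ defined, use $Z$ to enumerate $\bigcup_sD(z^\zeta_s)\setminus D(Z\uh b(\zeta))$, stopping before its mass exceeds $M2^{-|\zeta|}$. For each pair $(p,\sigma)$ enumerated, give $\sigma$ weight $2^{-e(\zeta)-|p|}$. The total weight is at most $M$. For $\zeta=\eta$, Lemma~\ref{climb} and \eqref{tail} bound the mass of the whole set by
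\[(1+1/\eps^*)\bigl(\Phi(Y)-\Phi(Z\uh b)\bigr)\leq M2^{-|\eta|},\]
so this enumeration is never stopped. Hence every $(p,\sigma)\in D(Y)\setminus D(Z\uh b)$ satisfies
\[K(\sigma)\leq^+K^Z(\sigma)\leq^+|p|+e(\eta)\leq^+|p|+K'(N).\]
By \eqref{tail} we also have $2^{-|p|}\leq R2^{-3N}$. If $N$ is large and $|\sigma|<N$, this gives $|p|\geq K(\sigma)$.
\end{proof}

Now suppose that $g-K'$ is unbounded above. For $\alpha\in2^{<\omega}$ we define a string $\rho_\alpha$, and put $Z_\alpha=Z(\rho_\alpha,2^{-|\alpha|})$. Let $\rho_{\langle\rangle}$ be empty. Choose a rational $R_0>r(Z_{\langle\rangle})$, and put $R_{j+1}=(1+2^{-j})^2R_j$. These numbers have a finite supremum $R_\infty$.

Assume that $|\alpha|=j$ and $r(Z_\alpha)\leq R_j$. Apply Lemma~\ref{step} to $Z_\alpha$ with $R=R_{j+1}$ and $\eps^*=2^{-j-1}$, obtaining a constant $c_\alpha$. Choose large numbers $N_{\alpha0}$ and $N_{\alpha1}$, with corresponding $b_{\alpha0}$ and $b_{\alpha1}$, such that
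\[g(N_{\alpha i})\geq K'(N_{\alpha i})+c_\alpha\quad\text{and}\quad|\rho_\alpha|<b_{\alpha0}<b_{\alpha1}.\]
Put $\rho_{\alpha i}=Z_\alpha^{[b_{\alpha i}]}$. These are incomparable extensions of $\rho_\alpha$, and $r(Z_{\alpha i})\leq R_{j+1}$. So the reals $A=\bigcup_j\rho_{X\uh j}$, for $X\in2^\omega$, form a perfect set.

Fix such an $A$. Abbreviate $Z_j=Z_{X\uh j}$, and for $j\geq1$ abbreviate $b_j=b_{X\uh j}$ and $N_j=N_{X\uh j}$. Then $A\uh b_j=Z_{j-1}\uh b_j$. Apart from finitely many pairs, each $(p,\sigma)\in D(A)$ lies, for some $j\geq1$, in
\[D(A\uh b_{j+1})\setminus D(A\uh b_j)\subseteq D(Z_j)\setminus D(Z_{j-1}\uh b_j).\]
If $|\sigma|<N_j$, then $K(\sigma)\leq|p|$. Otherwise $K(\sigma)\leq|p|+g(N_j)\leq|p|+g(|\sigma|)$. So $A\in\LK(g)$.

No pair in $D(A\uh b_j)$ has an output longer than $b_j$. By part 1 of Lemma~\ref{step} and \eqref{delta},
\[\sum_{n>b_j}2^{-K^A(n)}\leq\Phi(A)-\Phi(A\uh b_j)\leq R_\infty\sum_{n>b_j}\delta_n\leq R_\infty2^{c_0}\sum_{n>b_j}2^{-K(n)}.\]
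So for every $j$ some $n>b_j$ has $K(n)\leq K^A(n)+c_0+\log R_\infty$. Thus $A$ is weakly low for $K$, and Theorem~\ref{lk} is proved.
\end{proof}

We can now answer Herbert's question.

\begin{cor}\label{answer}
There are continuum many reals in $\LK(\deltwo)$ that are weakly low for $K$ and not $K$-trivial.
\end{cor}

\begin{proof}
Since $\beta(n)=K'(n)$ infinitely often, $2\beta\not\leq^+K'$. By Proposition~\ref{slow}, $\LK(2\beta)\subseteq\LK(\deltwo)$. Apply Theorem~\ref{lk} to $2\beta$ and discard the countably many $K$-trivials.
\end{proof}

\section{Further Questions}

Theorem~\ref{degrees} covers only the degrees above $\mathbf{0}'$. Its proof shows that every $A\in\KT(\deltwo)$ that is not $K$-trivial satisfies $(A\oplus\emptyset')'\geq_T\emptyset'''$, but we have no characterization in general.

\begin{question}
Which degrees not above $\mathbf{0}'$ contain members of $\KT(\beta)$, or of $\KT(\deltwo)$?
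\end{question}

Herbert also asked for a description of the reals in Corollary~\ref{answer}. We have shown that they exist, and by Theorem~\ref{lk} none of them lies in $\LK(\beta)$.

\begin{question}
Is there a recursion-theoretic description of the weakly low for $K$ members of $\LK(\deltwo)$?
\end{question}

\end{document}
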